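\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\gA}{{\EuScript A}}
\newcommand{\gB}{{\EuScript B}}
\newcommand{\gD}{{\EuScript D}}
\newcommand{\gF}{{\EuScript F}}
\newcommand{\gN}{{\EuScript N}}
\newcommand{\gO}{{\EuScript O}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gW}{{\EuScript W}}
\newcommand{\gZ}{{\EuScript Z}}
\newcommand{\U}{{\EuScript U}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
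\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ap}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\esi}{\varepsilon}
\newcommand{\ad}{{\mathrm{ad}\,}}
\newcommand{\gr}{{\mathrm{gr}\,}}
\newcommand{\rk}{{\mathsf{rk}\,}}
\newcommand{\trdeg}{{\mathrm{tr.deg}\,}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}
\vskip1ex

\title{Poisson commutative subalgebras that cannot be quantised}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a semisimple Lie algebra. A quantisation of a graded Poisson commutative subalgebra
$\gA\subset\gS(\g)$ is a commutative subalgebra of $\U(\g)$ whose associated graded algebra is $\gA$.
Quantisations are known for many families of such algebras. We prove that they do not exist in general: if
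$\rk\g\ge 3$, then $\gS(\g)$ has a maximal Poisson commutative subalgebra of maximal transcendence degree
that cannot be quantised. For $\g=\tri\oplus\tri\oplus\tri$, we write down such a subalgebra that is, in addition, polynomial.
The same obstruction yields, for every $n\ge 3$, a completely integrable polynomial system on $\BC^{2n}$ with
equidimensional fibres that has no formal quantisation, whatever quantum corrections are allowed.
\end{abstract}

\section*{Introduction}

\subsection{}
We work over $\BC$. Let $\g$ be a semisimple Lie algebra. The enveloping algebra $\U(\g)$ is filtered, and
$\gr\U(\g)$ is the symmetric algebra $\gS(\g)=\BC[\g^*]$ with its Lie--Poisson bracket. The graded image of a commutative
subalgebra of $\U(\g)$ is Poisson commutative. The {\it quantisation problem\/} goes in the opposite direction: given a
graded Poisson commutative subalgebra $\gA\subset\gS(\g)$, find a commutative $\hat\gA\subset\U(\g)$ with
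$\gr\hat\gA=\gA$. The main case is that in which $\trdeg\gA$ takes the largest possible value
$\bb(\g)=\frac12(\dim\g+\rk\g)$. Then $\gA$ is a completely integrable system on generic orbits, and one asks
whether this system has a quantum counterpart. Here are the principal sources of the problem.

{\bf I.} Vinberg~\cite{vi} posed it for the argument shift subalgebras of Mishchenko and Fomenko~\cite{mf}. For
regular shifts, it was solved affirmatively by Rybnikov~\cite{ry} and by Feigin, Frenkel, and Toledano Laredo~\cite{fft}.
Molev and Yakimova~\cite{my} treated limits of these subalgebras, as well as arbitrary shifts in types {\sf A} and {\sf C}.

{\bf II.} Many further subalgebras have been constructed by Panyushev and Yakimova, who count quantisation among the main
questions of their method, see~\cite[Sect.\,1.1]{py22}. In~\cite{py}, they consider the algebra $\tilde\gZ$ generated by
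a Cartan subalgebra $\te$ and the bi-homogeneous components of invariants with respect to $\g=\te\oplus\te^\perp$.
They show that $\tilde\gZ$ is a polynomial, maximal Poisson commutative subalgebra of transcendence degree $\bb(\g)$,
and they end by asking for its quantisation.

{\bf III.} For Hamiltonian systems on $\BC^{2n}$, it is an old question whether classical integrability implies quantum
integrability. A fixed ordering rule may destroy commutativity~\cite{ca}, and one often has to add correction terms~\cite{hi}.
Garay and van Straten~\cite{gs} identified the obstructions to finding such corrections and proved that they vanish under
certain conditions. In a related direction, Willwacher~\cite{wi} showed that a one-dimensional representation of a Poisson
algebra need not deform. We are not aware of an earlier completely integrable polynomial system on $\BC^{2n}$, or on $\g^*$, for which all corrections
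have been shown to fail.

\subsection{}
The positive results suggest that quantisation might be automatic, at least for subalgebras that share the properties of
$\tilde\gZ$ listed above. We show that it is not. Our results are the following:
\begin{itemize}
\item[\sf 1)] for every semisimple $\g$ with $\rk\g\ge 3$, there is a graded maximal Poisson commutative subalgebra of $\gS(\g)$
of transcendence degree $\bb(\g)$ that has no quantisation (Theorem~\ref{thm:main});
\item[\sf 2)] for $\g=\tri\oplus\tri\oplus\tri$, there is an explicit {\bf polynomial} subalgebra of this kind, with generators of
degrees $2,2,2,5,11,33$ (Theorem~\ref{thm:main});
\item[\sf 3)] for every $n\ge 3$, there is a surjective polynomial map $\BC^{2n}\to\BC^n$ with fibres of dimension $n$ whose
components Poisson commute, but cannot be deformed to commuting elements of the formal Weyl algebra
(Theorem~\ref{thm:weyl}).
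\end{itemize}

All three come from one pair of commuting functions on the cotangent bundle of a surface. Take $u=x^2(1+xy)^3$ and use
$(u,y)$ as local coordinates. The functions are the momentum $f$ conjugate to $y$ and $h=u^2p_u^3$. A quantum version of $f$ transports
a quantum version of $h$ along the curves $u=\mathrm{const}$. These curves are connected for $u\ne 0$, whereas $\{u=0\}$ has two
disjoint components, of multiplicities $3$ and $2$. So a single ordinary differential operator of order three would have to be regular
in the variable $u^{1/3}$ and also in the variable $u^{1/2}$. The first condition makes its exponents $0,\frac13,\frac23$, up to
a common shift. The second makes two of them differ by $\frac12$. In Section~\ref{sect:2}, we prove that this conflict survives arbitrary
corrections to both functions. In Section~\ref{sect:3}, the example is transplanted into $\gS(\g)$.

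Several tools are borrowed. Treating an integral as a scalar and using it to clear denominators is in the spirit of
Sadetov's proof of the Mishchenko--Fomenko conjecture~\cite{sa}. Limits of commutative subalgebras go back to
Vinberg and Shuvalov~\cite{vi,sh}. Splitting off a Weyl algebra after localisation, and removing the subleading coefficient
of a differential operator, are classical devices. Our results do not assert that $\tilde\gZ$ itself is non-quantisable;
see Remark~\ref{rmk:last} for what is left open.

\section{Preliminaries on Poisson commutativity and formal operators}
\label{sect:1}

\noindent
Let $X$ be either $\g^*$ or $\BC^{2n}$ with the bracket $\{p_i,q_j\}=\delta_{ij}$. Set $\bb(X)=\bb(\g)$ in the first case and
$\bb(X)=n$ in the second. The differentials of commuting functions span an isotropic subspace. Hence
$\trdeg\gA\le\bb(X)$ for any Poisson commutative $\gA\subset\BC[X]$. We write $\overline\gA$ for the set of elements of $\BC[X]$ that are
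algebraic over the quotient field of $\gA$.

\begin{lm}\label{lm:max}
Let $\gA\subset\BC[X]$ be Poisson commutative and $\trdeg\gA=\bb(X)$.
\begin{itemize}
\item[\sf (i)] $\overline\gA$ is a maximal Poisson commutative subalgebra of\/ $\BC[X]$.
\item[\sf (ii)] Suppose that $\gA$ is generated by the components of a map $\Phi\!:X\to\BC^{\bb(X)}$ with irreducible generic fibres,
and that the complement of\/ $\Phi(X)$ has codimension at least $2$. Then $\overline\gA=\gA$.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} A derivation that kills $\gA$ also kills $\overline\gA$. Applying this twice, we get $\{\overline\gA,\overline\gA\}=0$. By the bound
above, any polynomial commuting with $\gA$ lies in $\overline\gA$.

{\sf (ii)} Since generic fibres are irreducible, an element of $\overline\gA$ has the form $a/b$ with coprime $a,b\in\gA$. Then $a$ vanishes
on $\Phi(X)\cap\{b=0\}$, which is dense in $\{b=0\}$. Therefore $b$ is a constant.
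\end{proof}

\begin{df}
Let $\U$ be a torsion-free $\BC[\hbar]$-algebra such that $\U/\hbar\U$ is commutative. A {\it lift\/} of $a\in\U/\hbar\U$ is any
preimage of $a$ in $\U$. Elements $a_1,\dots,a_k\in\U/\hbar\U$ are {\it quantisable in\/} $\U$ if they have pairwise commuting lifts.
\end{df}

Let $\U_\hbar(\g)$ be the $\BC[\hbar]$-algebra generated by $\g$ with the relations $\xi\eta-\eta\xi=\hbar[\xi,\eta]$. It is the Rees algebra of
$\U(\g)$. If $\gA\subset\gS(\g)$ has a quantisation, then any finite set of homogeneous elements of $\gA$ is quantisable in
$\U_\hbar(\g)$. The {\it formal Weyl algebra\/} is $\BC[q,p][[\hbar]]$ with $[p_i,q_j]=\hbar\delta_{ij}$; it is isomorphic to the Moyal
algebra by a map that is the identity modulo $\hbar$.

\subsection{Gauge transformations}
To take care of extra variables, we allow coefficients in an auxiliary algebra. Fix an associative unital $\BC[[\hbar]]$-algebra $\gW$ that is
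isomorphic to $W[[\hbar]]$ as a module, where $W=\gW/\hbar\gW$ is commutative and nonzero.

Let $M$ be a complex manifold with functions $q_1,\dots,q_n$ that are local coordinates at each point. Set $p_i=\hbar\,\partial/\partial q_i$. Take the
$\BC[\hbar]$-algebra generated by the holomorphic functions $\gO(M)$ and the $p_i$, tensor it with $\gW$ over $\BC[\hbar]$, and complete
$\hbar$-adically. The resulting algebra $\gD(M)$ does not depend on the choice of the $q_i$. Writing functions to the left of the
$p_i$, we represent its elements uniquely as series
\[
  \textstyle\sum_{k\ge 0}\hbar^k a_k, \qquad a_k\in\gO(M)[p_1,\dots,p_n]\otimes W .
\]
If $\hat a$ is a lift of $a\in\gO(M)[p]$ and $\hat S$ is a lift of $S\in\gO(M)[p]\otimes W$, then
$[\hat S,\hat a]\equiv\hbar\{S,a\} \pmod{\hbar^2}$, where the elements of $W$ are treated as constants.

All commutators in $\gD(M)$ are divisible by $\hbar$. Hence $\exp(\ad S)$ is a well-defined automorphism for each $S\in\gD(M)$, and it is the
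identity modulo $\hbar$. We call it a {\it gauge transformation}. By the Campbell--Hausdorff formula, gauge transformations form a group.
Taking the logarithm, one sees that
\beq\label{eq:fix}
  \text{$\exp(\ad S)$ fixes $\hat a$ \ if and only if \ $[S,\hat a]=0$.}
\eeq

\begin{lm}\label{lm:gauge}
Let $a\in\gO(M)[p]$, and let $V\subset\gO(M)[p]$ be a subspace with $V+\{\gO(M)[p],a\}=\gO(M)[p]$. Then any lift of $a$ is gauge equivalent to
an element of $a+\hbar(V\otimes W)[[\hbar]]$.
\end{lm}
\begin{proof}
Proceed by induction on $k\ge 1$. Write the coefficient of $\hbar^k$ as $v+\{S,a\}$ with $v\in V\otimes W$. The transformation
$\exp(-\ad\hbar^{k-1}S)$ replaces this coefficient with $v$ and leaves the preceding ones unchanged. The infinite composition converges.
\end{proof}

\begin{cl}\label{cor:gauge}
{\sf (i)} If $M$ is a polydisc, then any lift of $p_n$ is gauge equivalent to $p_n$.

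{\sf (ii)} Suppose that $a_1,\dots,a_k\in\gO(M)[p_1,\dots,p_{n-1}]$ and that $q_n,a_1,\dots,a_k$ are quantisable in $\gD(M)$. Then the restrictions of
$a_1,\dots,a_k$ to $M'=\{q_n=1\}$ are quantisable in $\gD(M')$.
\end{cl}
\begin{proof}
We have $\{S,p_n\}=-\partial S/\partial q_n$ and $\{S,q_n\}=\partial S/\partial p_n$. So Lemma~\ref{lm:gauge} applies with $V=0$ in both cases. This gives {\sf (i)}.
In {\sf (ii)}, we may thus assume that the lift of $q_n$ is $q_n$. Its centraliser consists of the series that do not involve $p_n$. On this centraliser,
restriction of the coefficients to $M'$ is an algebra homomorphism.
\end{proof}

\section{An obstruction to quantisation}
\label{sect:2}

\noindent
On the plane with coordinates $x,y$, set
\[
   u=x^2(1+xy)^3, \qquad J=2+5xy .
\]
Then $u_x=x(1+xy)^2J$ and $u_y=3x^3(1+xy)^2$. Consider the functions
\beq\label{eq:fh}
   f=p_y-\frac{3x^2}{J}\,p_x, \qquad h=\frac{x}{J^3}\,p_x^3
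\eeq
on the cotangent bundle of $\{J\ne 0\}$. Where $uJ\ne 0$, the pair $(u,y)$ is a system of local coordinates. In these coordinates, $f$ is the momentum conjugate
to $y$ and $h=u^2p_u^3$. Hence $\{f,h\}=0$.

\begin{thm}\label{thm:obstr}
Let $Y\subset\{J\ne 0\}$ be a Zariski open subset that meets both curves $\{x=0\}$ and $\{1+xy=0\}$, and let $\tilde Y\to Y$ be an unramified covering.
Then $f,h$ are not quantisable in $\gD(\tilde Y)$, for any choice of\/ $\gW$.
\end{thm}

The proof rests on two lemmas about operators in one variable $s$. Put $p=\hbar\,\partial/\partial s$. Say that a lift of $p^3$ is {\it reduced\/} if it has the form
\[
   p^3+\textstyle\sum_{k\ge 1}\hbar^k\bigl(\ap_k(s)p+\beta_k(s)\bigr).
\]
Fix $\esi>0$. Let $B=\{|s|^3<\esi\}$, and let $B'\subset B\setminus\{0\}$ be a disc.

\begin{lm}\label{lm:rigid}
Let $\hat a\in\gD(B)$ be a lift of $p^3$. If a reduced element of $\gD(B')$ is gauge equivalent to $\hat a$ over $B'$, then it extends to $B$.
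\end{lm}
\begin{proof}
Suppose that $\exp(\ad S)\hat a$ is reduced, where $S=\sum_{k\ge 0}\hbar^kS_k\in\gD(B')$. It suffices to show that each $S_k$ extends to $B$. Assume that $S_0,\dots,S_{k-1}$ do.
The coefficient of $\hbar^{k+1}$ in $\exp(\ad S)\hat a$ equals
\[
   \{S_k,p^3\}+T_k=-3p^2\,\partial_sS_k+T_k ,
\]
where $T_k$ is built from $\hat a$ and $S_0,\dots,S_{k-1}$, and is therefore holomorphic on $B$. This coefficient has degree at most $1$ in $p$. Hence $3p^2\partial_sS_k$ is the part
of $T_k$ of degree at least $2$ in $p$. Thus $\partial_sS_k$ extends to $B$, and so does $S_k$.
\end{proof}

Choose branches of $s^{1/2}$ and $\log s$ on $B'$, and set $r=s^{3/2}$. Then $p_r=\frac23s^{-1/2}p$, and the function $\frac{27}{8}rp_r^3$ equals $p^3$.

\begin{lm}\label{lm:pole}
Let $\hat b$ be a lift of\/ $\frac{27}{8}rp_r^3$ defined on the disc $\{|r|^2<\esi\}$. Then, over $B'$, it is gauge equivalent to a reduced element that does {\bf not} extend to $B$.
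\end{lm}
\begin{proof}
{\it Step 1.} We have $\{r^ip_r^j,\,rp_r^3\}=(j-3i)\,r^ip_r^{j+2}$. Division by the nonzero integers $j-3i$ preserves convergence of power series in $r$. By Lemma~\ref{lm:gauge}, we may
therefore assume that
\beq\label{eq:normal}
   \tfrac{8}{27}\,\hat b=rp_r^3+\sum_{k\ge 1}\hbar^k\Bigl(\ap_k(r)p_r+\beta_k(r)+\sum_{i\ge 0}\lambda_{k,i}\,r^ip_r^{3i+2}\Bigr).
\eeq
Here $\ap_k$ and $\beta_k$ are holomorphic for $|r|^2<\esi$, $\lambda_{k,i}\in W$, and the inner sums are finite.

{\it Step 2.} Let $\gN$ be the ring of finite sums $\sum_m\vp_m(s^{1/2})(\log s)^m$, where each $\vp_m(z)$ is holomorphic for $|z|^6<\esi$, except possibly for a pole at $z=0$.
This ring is stable under differentiation and termwise integration in $s$. The series with coefficients in $\gN[p]\otimes W$ form a subalgebra of $\gD(B')$, which contains $\hat b$.
Each of them has a unique expansion in the monomials $\hbar^ks^{l}(\log s)^mp^j$, $l\in\frac12\BZ$, with coefficients in $W$. Give such a monomial the weight
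\[
    6k+5l+j .
\]
Let $\gF^{\ge d}$ (resp. $\gF^{>d}$) be the set of series all of whose monomials have weight $\ge d$ (resp. $>d$). The relation $[p,s]=\hbar$ is homogeneous, and the product in $\gW$
differs from that in $W$ by multiples of $\hbar$. Hence this is a filtration of algebras, and the elements of $W$ are central modulo terms of higher weight.

The operators $r$ and $p_r$ are homogeneous of weights $\frac{15}{2}$ and $-\frac32$. So $rp_r^3$ has weight $3$. The terms of~\eqref{eq:normal} containing $\ap_k$ or $\beta_k$ lie in
$\gF^{\ge 9/2}$. The term $\hbar^kr^ip_r^{3i+2}$ has weight $6k+3i-3$, which exceeds $3$ unless $k=1$ and $i=0$. Set $\lambda=\lambda_{1,0}$ and $\theta=s\,\partial/\partial s$.
Since $r\,\partial/\partial r=\frac23\theta$, we obtain
\[
   \hat b\equiv\tfrac{27}{8}\bigl(rp_r^3+\lambda\hbar p_r^2\bigr)=\hbar^3s^{-3}\,\theta\,(\theta-\tfrac32)(\theta-\nu) \pmod{\gF^{>3}},
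   \quad\text{where } \nu=3-\tfrac32\lambda .
\]
Put $\mu=\frac13\nu-\frac12\in W$. As $\mu\log s\in\gF^{\ge 0}$, the gauge transformation $\exp(-\ad(\mu\log s))$ respects the filtration. Modulo $\gF^{>3}$, its effect on $\hat b$ is to replace
$\theta$ with $\theta+\mu$. By the choice of $\mu$,
\beq\label{eq:indicial}
   (\theta+\mu)(\theta+\mu-\tfrac32)(\theta+\mu-\nu)=\theta(\theta-1)(\theta-2)+\kappa\theta+\kappa'
\eeq
for some $\kappa,\kappa'\in W$. Thus, after this transformation,
\beq\label{eq:lead}
   \hat b\equiv p^3+\kappa\,\hbar^2s^{-2}p+\kappa'\,\hbar^3s^{-3}\pmod{\gF^{>3}} .
\eeq
The elements $\kappa$ and $\kappa'$ are not both zero. Otherwise, passing to a residue field of $W$ in~\eqref{eq:indicial}, we would find two of the numbers $0,1,2$ that differ by $\frac32$.

{\it Step 3.} Now bring $\hat b$ to a reduced form, order by order, as in the proof of Lemma~\ref{lm:gauge}. A term $\hbar^k\vp(s)p^j$ with $k\ge 1$ and $j\ge 2$ is removed by $\exp(\ad S)$ with
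$S=\frac13\hbar^{k-1}\bigl(\int\!\vp\bigr)p^{j-2}$, where $\int\!\vp$ is the termwise primitive. The passage from this term to $S$ lowers all weights by $3$. By~\eqref{eq:lead}, the terms to be removed lie in
$\gF^{>3}$. Hence $S\in\gF^{>0}$, and~\eqref{eq:lead} persists at every stage. In the resulting reduced element, the coefficient of $\hbar^2p$ contains the term $\kappa s^{-2}$ and the coefficient of
$\hbar^3$ contains the term $\kappa's^{-3}$. By uniqueness of expansions in $\gN$, one of these two coefficients does not extend to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstr}]
Assume that $\hat f,\hat h\in\gD(\tilde Y)$ are commuting lifts of $f$ and $27h$.

Pick a point of $Y$ on the curve $1+xy=0$. Near it, $s=x^{2/3}(1+xy)$ and $y$ are coordinates, and $u=s^3$. Next, pick a point of $Y$ on the line $x=0$. Near it, $r=x(1+xy)^{3/2}$ and $y$ are coordinates,
and $u=r^2$. For a small $\esi$, the set $Y$ contains bidiscs $\Delta_3$ and $\Delta_2$ centred at these points, whose first factors are $\{|s|^3<\esi\}$ and $\{|r|^2<\esi\}$, respectively. In both of them
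$f$ is the momentum conjugate to $y$, while
\[
    27h=p_s^3 \ \text{ on } \Delta_3, \qquad 27h=\tfrac{27}{8}\,rp_r^3 \ \text{ on } \Delta_2 .
\]
Take $u_0$ with $0<|u_0|<\esi$. The curve $u=u_0$ is isomorphic to $\{(x,z)\mid x^2z^3=u_0\}$, hence it is irreducible. Therefore its intersection with $Y$ is path connected. Choose a path in this intersection
from a point of $\Delta_3$ to a point of $\Delta_2$. Lift the path to $\tilde Y$, together with the bidiscs at its ends.

Let $\partial_y$ denote differentiation with respect to $y$ at fixed $u$. By Corollary~\ref{cor:gauge}{\sf (i)}, on each of $\Delta_3$ and $\Delta_2$ there is a gauge transformation taking $\hat f$ to $\hbar\partial_y$.
It takes $\hat h$ to an element that commutes with $\hbar\partial_y$, i.e., to one whose coefficients do not depend on $y$. Among such elements, $\hbar\partial_y$ is central, and we set it equal to zero. This yields a lift
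$\hat a$ of $p_s^3$ on $\{|s|^3<\esi\}$ and a lift $\hat b$ of $\frac{27}{8}rp_r^3$ on $\{|r|^2<\esi\}$.

Cover the path by a finite chain of bidiscs in the coordinates $(u,y)$, the first inside $\Delta_3$ and the last inside $\Delta_2$. Perform the same construction on each of them, using for the first and the last the
gauge transformations already chosen. Near a point of the path common to two consecutive bidiscs, the two transformations differ by some $\exp(\ad S)$ that fixes $\hbar\partial_y$. By~\eqref{eq:fix}, $S$ does not depend on $y$.
So the two resulting operators in the variable $u$ are gauge equivalent near $u_0$. Going along the chain, we conclude that $\hat a$ and $\hat b$ are gauge equivalent over a small disc around $u_0$.

Regard this disc as a disc $B'$ in the $s$-line. On it, $r=s^{3/2}$ for a suitable branch of $s^{1/2}$. By Lemma~\ref{lm:pole}, $\hat a$ is then gauge equivalent over $B'$ to a reduced element that does not extend to $B$.
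This contradicts Lemma~\ref{lm:rigid}.
\end{proof}

One more degree of freedom absorbs the denominators in~\eqref{eq:fh}. On $\BC^6$ with coordinates $x,y,w,p_x,p_y,p_w$, set $E=wp_w$, $R=w^2(Jp_x-5yE)$, and
\beq\label{eq:weyl}
   c=wJ, \qquad F=w^2J(Jp_y-5xE)-3x^2R+y, \qquad H=x\bigl(R+x(1+xy)^2\bigr)^3 .
\eeq
For $n\ge 3$, write $\BC^{2n}=\BC^6\times\BC^{2n-6}$, with coordinates $q_i,p_i$ ($4\le i\le n$) on the second factor.

\begin{thm}\label{thm:weyl}
Let $n\ge 3$ and $\Phi=(c,F,H,q_4,\dots,q_n)\!:\BC^{2n}\to\BC^n$. Then
\begin{itemize}
\item[\sf (i)] $\Phi$ is surjective, and all its fibres have dimension $n$;
\item[\sf (ii)] the components of\/ $\Phi$ freely generate a maximal Poisson commutative subalgebra of\/ $\BC[q,p]$;
\item[\sf (iii)] already $c,F,H$ are not quantisable in the formal Weyl algebra.
\end{itemize}
\end{thm}
\begin{proof}
On $M=\{c\ne 0\}\subset\BC^3$, use the coordinates $(x,y,c)$. The momenta conjugate to $x$ and $y$ are
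\[
    P_x=p_x-5yE/J, \qquad P_y=p_y-5xE/J .
\]
Let $f,h$ be the functions~\eqref{eq:fh} in these momenta. Since $R=c^2P_x/J$, we have
\[
    c^2f=w^2J(Jp_y-5xE)-3x^2R, \qquad c^6h=xR^3 .
\]
Let $\tau$ be the translation of the fibres of $T^*M$ by $d\vp$, where $\vp=(u+\frac12y^2)/c^2$. It preserves the Poisson bracket and fixes $c$. It takes $R$ to $R+x(1+xy)^2$ and $f$ to $f+y/c^2$. Thus
$F=\tau(c^2f)$ and $H=\tau(c^6h)$. In particular, $c,F,H$ commute. It suffices to prove {\sf (i)} and {\sf (ii)} for $n=3$.

{\sf (i)} Every component of a fibre has dimension at least $3$. We bound the dimension from above on three subsets covering $\BC^6$.

\textbullet\quad Where $c\ne 0$, the functions $x,y,c,P_c,F$, and $\rho=R+x(1+xy)^2$ are coordinates, subject only to $cJ\ne 0$, and $H=x\rho^3$. Here the fibres are nonempty and three-dimensional. They are irreducible if $H\ne 0$.

\textbullet\quad On the hyperplane $w=0$, we have $(F,H)=(y,u^2)$. As a map of the $(x,y)$-plane, this is surjective with finite fibres. So the fibres in this hyperplane are nonempty and three-dimensional.

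\textbullet\quad Where $J=0$ and $w\ne 0$, we have $y=-2/(5x)$, and $x,R,w,p_x,p_y$ are coordinates. Moreover, $F=y-3x^2R$ and $H=x(R+\frac{9}{25}x)^3$. If $F$ is fixed, then $R$ is a function of $x$ that tends to $0$ as $x\to\infty$.
Hence $H$ is a nonconstant rational function of $x$. So only finitely many pairs $(x,R)$ occur in a fibre, and the dimension is at most $3$.

{\sf (ii)} This follows from the proof of {\sf (i)} and Lemma~\ref{lm:max}.

{\sf (iii)} Let $\gW$ be the formal Weyl algebra in the variables $q_i,p_i$ with $i\ge 4$. Commuting lifts of $c,F,H$ restrict to commuting elements of $\gD(M)$. Conjugation by $e^{\vp/\hbar}$ is an automorphism of $\gD(M)$ that induces $\tau^{\pm1}$.
Hence $c$, $c^2f$, $c^6h$ are quantisable in $\gD(M)$. Any lift of $c$ is invertible there, so $c,f,h$ are quantisable as well. The surface $\{c=1\}$ is isomorphic to $\{J\ne 0\}\subset\BC^2$.
Now Corollary~\ref{cor:gauge}{\sf (ii)} contradicts Theorem~\ref{thm:obstr}.
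\end{proof}

\begin{rmk}
The polynomials $c$, $c^2f$, $c^6h$ in this proof are homogeneous in the momenta, of degrees $0$, $1$, and $3$. The same argument shows that they are not the principal symbols of commuting differential operators on $\BC^3$.
\end{rmk}

\section{Non-quantisable subalgebras of $\gS(\g)$}
\label{sect:3}

\noindent
Suppose that $\g$ is semisimple and $\rk\g\ge 3$. Let $\te$ be a Cartan subalgebra. Choose any three simple roots. The connected components of their Dynkin diagram are paths. Number the roots of each component as
$\ap_1,\ap_2,\dots$, starting from a long root at an end, and form the sums $\ap_1$, $\ap_1+\ap_2,\dots$ Altogether we obtain three roots $\beta_1,\beta_2,\beta_3$, which are part of a basis of the root lattice.
No sum $\beta_i+\beta_j$ is a root. This is clear for different components. In a component of type {\sf A}, {\sf B}, or {\sf C}, the coefficient of $\ap_1$ in any root is at most $1$. In type ${\sf G}_2$, the vector $2\ap_1+\ap_2$ is not a root, because $\ap_1$ is long.

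Let $e_1,e_2,e_3$ be the corresponding root vectors, and let $t_1,t_2,t_3\in\te$ be the corresponding members of the dual basis. Then
\[
    [e_i,e_j]=[t_i,t_j]=0, \qquad [t_i,e_j]=\delta_{ij}e_j ,
\]
and each $\ad t_i$ has integer eigenvalues on $\g$. Denote the span of these six elements by $\q$. The algebra $\gS(\q)[e_1^{-1},e_2^{-1},e_3^{-1}]$ is the algebra of functions on the cotangent bundle of the torus
$T=(\BC^\times)^3$ with coordinates $e_i$. Here $t_i$ corresponds to the vector field $e_i\,\partial/\partial e_i$.

As the $e_i$ are ad-nilpotent, we can form the Ore localisation $\U=\U_\hbar(\g)[e_1^{-1},e_2^{-1},e_3^{-1}]$. Let $\gW_0$ be the centraliser of $\q$ in $\U$.

\begin{lm}\label{lm:split}
The monomials $e^\ap t^\beta$ with $\ap\in\BZ^3$ and $\beta\in\BZ_{\ge 0}^3$ form a basis of\/ $\U$ over $\gW_0$.
\end{lm}
\begin{proof}
The operators $\hbar^{-1}\ad t_i$ are diagonalisable with integer eigenvalues. Hence $\U=\bigoplus_\ap e^\ap\,\U^0$, where $\U^0$ is the centraliser of $t_1,t_2,t_3$. On $\U^0$, consider the operators
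\[
    \delta_i(a)=\hbar^{-1}(e_i^{-1}ae_i-a)=e_i^{-1}\hbar^{-1}[a,e_i] .
\]
They commute, are locally nilpotent and $\gW_0$-linear, and their common kernel is $\gW_0$. On polynomials in $t_1,t_2,t_3$, the operator $\delta_i$ is the difference quotient in $t_i$ with step $\hbar$. Newton's interpolation formula,
applied to one variable after another, shows that the $t^\beta$ form a basis of $\U^0$ over $\gW_0$.
\end{proof}

Thus $\U$ is the tensor product of $\gW_0$ and the algebra generated by the $e_i^{\pm1}$ and $t_i=\hbar e_i\,\partial/\partial e_i$. Modulo $\hbar$, we get
\beq\label{eq:split}
   \gS(\g)[e_1^{-1},e_2^{-1},e_3^{-1}]=\BC[e_1^{\pm1},e_2^{\pm1},e_3^{\pm1},t_1,t_2,t_3]\otimes W ,
\eeq
where $W=\gW_0/\hbar\gW_0$ is the Poisson centraliser of $\q$. From now on, $\gW$ is the $\hbar$-adic completion of $\gW_0$. Since $\gW_0$ is torsion-free, $\gW\simeq W[[\hbar]]$ as a module. We obtain a homomorphism
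$\U_\hbar(\g)\to\gD(T)$, which induces the embedding given by~\eqref{eq:split} modulo $\hbar$.

\begin{lm}\label{lm:complete}
The algebra $W$ contains $\bb(\g)-3$ homogeneous, algebraically independent, Poisson commuting elements.
\end{lm}
\begin{proof}
Start with a graded Poisson commutative $\gB\subset\gS(\g)$ such that $\trdeg\gB=\bb(\g)$, for instance, the algebra $\tilde\gZ$ of~\cite[Theorem\,3.2]{py}. Move $\gB$ by a one-parameter algebraic subgroup of the adjoint group and pass to the limit at infinity
in the Grassmannian of each $\gS^k(\g)$. The limit is a graded Poisson commutative subalgebra, stable under this subgroup and having the same Hilbert series. Its transcendence degree is still $\bb(\g)$. Indeed,
polynomials with linearly independent leading exponents are algebraically independent, so the part of degree $\le k$ of a graded subalgebra of transcendence degree $d$ has dimension $O(k^d)$.

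Apply this procedure successively to the subgroups generated by $e_1,e_2,e_3,t_1,t_2,t_3$. Each of them normalises the preceding ones, so the stability already achieved is not lost. Hence we may assume that $\{\q,\gB\}\subset\gB$.

Let $\gB^{e_1}$ be the kernel of the locally nilpotent derivation $\{e_1,\cdot\}$ of $\gB$. If $\gB^{e_1}\ne\gB$, then $\trdeg\gB^{e_1}=\bb(\g)-1$. In this case $e_1$ is transcendental over $\gB^{e_1}$, because some element of $\gB$ commutes with
$\gB^{e_1}$ but not with $e_1$. In either case, $\gB^{e_1}[e_1]$ is graded, $\q$-stable, Poisson commutative, and of transcendence degree $\bb(\g)$. Replacing $\gB$ with it, and doing the same for $e_2$ and $e_3$, we may assume that $e_1,e_2,e_3\in\gB$.

The algebra $\gB[e_1^{-1},e_2^{-1},e_3^{-1}]$ is spanned by common eigenvectors of the $t_i$. Therefore it is the Laurent polynomial ring in $e_1,e_2,e_3$ over its subalgebra of weight zero. This subalgebra is graded,
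lies in $W$, and has transcendence degree $\bb(\g)-3$.
\end{proof}

We now place the functions~\eqref{eq:fh} on $T^*T$. The letters $E,c,F,H$ receive a new meaning. Set
\[
   x=\frac{e_1}{e_3}-1, \qquad y=\frac{e_2}{e_3}, \qquad K=e_3^2J=2e_3^2+5(e_1-e_3)e_2, \qquad E=t_1+t_2+t_3 ,
\]
and
\beq\label{eq:c}
   c=e_1e_2e_3K=e_3^5\,(x+1)\,y\,J .
\eeq
At each point of $M=\{c\ne 0\}\subset T$, the functions $x,y,c$ are local coordinates. The momenta conjugate to $x$ and $y$ are
\[
   P_x=e_3\Bigl(\frac{t_1-E/5}{e_1}-\frac{e_2E}{K}\Bigr), \qquad
   P_y=e_3\Bigl(\frac{t_2-E/5}{e_2}-\frac{(e_1-e_3)E}{K}\Bigr),
\]
as one checks by applying the corresponding vector fields to $x$, $y$, and $c$. In these momenta, \eqref{eq:fh} becomes
\[
   f=P_y-\frac{3(e_1-e_3)^2P_x}{K}, \qquad h=\frac{(e_1-e_3)\,e_3^5\,P_x^3}{K^3} .
\]
The denominators of $f$ and $h$ divide $e_1e_2K^2$ and $e_1^3K^6$, respectively. Hence
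\[
    c, \qquad F=c^2f, \qquad H=c^6h
\]
belong to $\gS(\q)\subset\gS(\g)$. They Poisson commute, are algebraically independent, and are homogeneous of degrees $5$, $11$, and $33$.

\begin{thm}\label{thm:main}
Let $\g$ be semisimple and $\rk\g\ge 3$.
\begin{itemize}
\item[\sf (i)] The polynomials $c,F,H$ are quantisable neither in $\U_\hbar(\g)$ nor in its $\hbar$-adic completion. In particular, they are not the symbols of commuting elements of\/ $\U(\g)$.
\item[\sf (ii)] They lie in a graded maximal Poisson commutative subalgebra $\gA\subset\gS(\g)$ with $\trdeg\gA=\bb(\g)$. This subalgebra has no quantisation.
\item[\sf (iii)] Let $\g=\tri\oplus\tri\oplus\tri$, and let $C_1,C_2,C_3$ be the quadratic invariants of the summands. Then one can take for $\gA$ the polynomial algebra $\BC[C_1,C_2,C_3,c,F,H]$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} The homomorphism $\U_\hbar(\g)\to\gD(T)\to\gD(M)$ extends to the completion. It would take commuting lifts of $c,F,H$ to commuting lifts in $\gD(M)$, where any lift of $c$ is invertible. So $c,f,h$ would be quantisable in $\gD(M)$.
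By Corollary~\ref{cor:gauge}{\sf (ii)}, $f,h$ would then be quantisable on the surface $\{c=1\}$. By~\eqref{eq:c}, this surface is an unramified five-sheeted covering of $Y=\{(x+1)yJ\ne 0\}$. As $Y$ meets both $\{x=0\}$ and $\{1+xy=0\}$,
this contradicts Theorem~\ref{thm:obstr}.

{\sf (ii)} Let $a_1,\dots,a_{\bb(\g)-3}\in W$ be the elements provided by Lemma~\ref{lm:complete}. Since $c$ is divisible by $e_1e_2e_3$, there is $N$ such that $c^Na_j\in\gS(\g)$ for all $j$. By~\eqref{eq:split}, the $\bb(\g)$ homogeneous polynomials
$c,F,H,c^Na_j$ Poisson commute and are algebraically independent. Let $\gA$ be the algebraic closure in $\gS(\g)$ of the algebra they generate. It is stable under dilations, hence graded, and it is maximal by Lemma~\ref{lm:max}{\sf (i)}. By part {\sf (i)}, it has no quantisation.

{\sf (iii)} Here $\bb(\g)=6$, and $e_i,t_i$ belong to the $i$-th summand. Where $e_1e_2e_3\ne 0$, the nine functions $e_i,t_i,C_i$ are coordinates on $\g^*$. We verify the hypotheses of Lemma~\ref{lm:max}{\sf (ii)} for $\Phi=(C_1,C_2,C_3,c,F,H)$.

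\textbullet\quad Every point with $c\ne 0$ lies in the image of $\Phi$. Indeed, fix a point of $M$ with $x\ne 0$ and the given value of $c$. Then $h$ and $f$ take any prescribed values for suitable $P_x$ and $P_y$.

\textbullet\quad Consider a fibre on which $c\ne 0$ and $h\ne 0$, and put $\rho=P_x/J$. On this fibre, $x=h/\rho^3$, the momentum $P_y$ is determined by $f$, the momentum $P_c$ is arbitrary, and
$e_3^5=c/((x+1)yJ)$. The last expression is a function of $(\rho,y)$ with a simple pole along $y=0$. Hence the fibre is irreducible.

\textbullet\quad On the quadric $K=0$, we have
\[
    F=3(e_1e_2e_3)^2(e_1-e_3)^2e_2e_3E, \qquad H=-\frac{F^3}{27x^5} .
\]
Since $x$ is nonconstant there and $F$ depends on $E$, the functions $C_1,C_2,C_3,F,H$ are independent on this quadric. So the image of $\Phi$ is dense in the hyperplane $c=0$.

The first and third items show that the complement of the image has codimension at least $2$. Thus $\BC[C_1,C_2,C_3,c,F,H]$ is maximal by Lemma~\ref{lm:max}.
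\end{proof}

\begin{rmk}\label{rmk:last}
The polynomials $c,F,H$ are defined over $\BQ$, and the existence of commuting elements of $\U(\g)$ with these symbols amounts to a finite system of polynomial equations over $\BQ$. Hence the statements about $\U(\g)$ in
Theorem~\ref{thm:main} hold over any algebraically closed field of characteristic zero.

Our construction needs three degrees of freedom, and we do not know what happens for $\rk\g=2$ or on $\BC^4$. It also relies on a multiple divisor, since $H$ is divisible by a cube. By contrast, the differentials of the generators of
$\tilde\gZ$ are independent outside a subset of codimension~$2$, see the proof of~\cite[Theorem\,3.2]{py}. It remains open whether every polynomial Poisson commutative subalgebra of transcendence degree $\bb(\g)$ with this stronger property can be quantised.
\end{rmk}

\end{document}
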